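\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\h}{\mathfrak h}
\newcommand{\tor}{\mathfrak t}
\newcommand{\s}{\mathfrak s}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\LL}{\mathfrak L}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
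\newcommand{\ra}{\rangle}

\title{Lipschitz trivializations of moment maps\\ over all strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a compact Lie group act linearly on a quaternionic vector space. We show that the hyperk\"ahler moment map is an equivariant locally trivial fibration over every stratum of an explicit arrangement of subspaces in the space of central parameters. No genericity is assumed, so singular quiver varieties and divisible dimension vectors are covered. The trivializations are bi-Lipschitz on the whole non-compact fibers and real analytic on orbit types. The same construction trivializes the real moment map over GIT classes. The hyperk\"ahler theorem is sharp in three ways: fibers over different strata are never equivariantly homeomorphic, the trivializations cannot in general be smooth, and they never extend to a whole non-zero stratum with non-empty fibers. We also prove that the family of framed quiver varieties of a quiver without loops is a non-trivial bundle whenever its fibers have positive dimension.
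\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Central fibers of moment maps}

Let $M$ be a Euclidean vector space with one orthogonal complex structure $I_1$ (the case $k=1$), or with three of them satisfying $I_1I_2=I_3$ (the case $k=3$). Let $H$ be a compact Lie group acting linearly and isometrically on $M$ and commuting with the $I_j$. Fix an invariant scalar product on its Lie algebra $\h$. The moment map $\mu=(\mu_j):M\to\h^k$ is given by
\[
\la\mu_j(x),Y\ra=\tfrac12\la I_jYx,x\ra\qquad(Y\in\h).
\]
Let $Z\subset\h$ be the subspace fixed by $H$. For $\theta\in Z^k$, the space $\m(\theta)=\mu\inv(\theta)/H$ is a symplectic quotient if $k=1$ and a hyperk\"ahler quotient \cite{HKLR} if $k=3$. As $\mu$ is usually not proper, Ehresmann's theorem does not compare its fibers, even over regular values.

Kronheimer \cite{Kr} and Nakajima \cite[Corollary 4.2]{Na94} showed that quiver varieties with generic parameters are diffeomorphic, by changing the three components of $\theta$ one after another. Crawley-Boevey and Van den Bergh \cite[Lemma 2.3.3]{CBV} trivialized the family over lines by means of the quaternionic action. The closest work to ours is that of Ballandras \cite{Bal}, whose arXiv version we use for theorem numbers. He proved that the real moment map is trivial over the components of a regular locus (Theorem 2.6.4), and that the hyperk\"ahler moment map of a quiver is locally trivial over the generic parameters (Theorem 4.3.2). His theorems concern free actions, and generic parameters exist only for indivisible dimension vectors.

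For singular quotients, Mayrand \cite{May} described the stratification of a single $\m(\theta)$, and Bellamy--Schedler \cite{BS} and Chen--Nadler \cite{CN} obtained stratified homeomorphisms from hyperk\"ahler rotations. Hardt's theorem \cite{Ha} makes $\mu$ topologically trivial over the pieces of some semialgebraic partition, but does not identify the pieces.

This paper treats all compact groups and all central parameters. Its trivializations are of the following kind.

\begin{definition}\label{def_lip}
Let $\theta_0\in B\subset Z^k$. A Lipschitz trivialization over $B$ is an $H$-equivariant homeomorphism
\[
f:B\times\mu\inv(\theta_0)\to\mu\inv(B),\qquad \mu(f(\theta,x))=\theta,
\]
such that for every compact $B'\subset B$ there is $\Lambda\ge1$ with
\[
\Lambda\inv\bigl(|x-y|+|\theta-\theta'|\bigr)\le|f(\theta,x)-f(\theta',y)|+|\theta-\theta'|\le\Lambda\bigl(|x-y|+|\theta-\theta'|\bigr)
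\]
for all $\theta,\theta'\in B'$ and all $x,y\in\mu\inv(\theta_0)$.
\end{definition}

Such a map descends to a trivialization of $\mu\inv(B)/H\to B$. We call it \emph{analytic on orbit types} if, for each subalgebra $\kk\subset\h$, it restricts to a real analytic diffeomorphism between the manifolds of points whose stabilizer has Lie algebra conjugate to $\kk$.

\subsection{Real moment map}

Let $k=1$ and let $G$ be the complexification of $H$. Following the numerical criterion \cite{Ki}, call $x\in M$ \emph{$\theta$-semistable} if $\la\theta,Y\ra\le0$ for every $Y\in\h$ such that $\exp(tI_1Y)x$ converges as $t\to+\infty$.

\begin{theorem}\label{th_real}
Let $B\subset Z$ be a convex set on which the semistable locus is constant, and let $\theta_0\in B$. There is a Lipschitz trivialization $f$ over $B$ with $f(\theta,x)\in Gx$ for all $\theta$ and $x$. In particular $f$ trivializes $\mu|_X$ for every $G$-stable subset $X\subset M$.
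\end{theorem}

For connected $G$ this applies to the relative interior of every cone of the GIT fan \cite{AH}, of any dimension. Strictly semistable points, infinite stabilizers and singular varieties $X$ are all allowed.

\subsection{Hyperk\"ahler moment map and Nakajima quiver varieties}

Let $k=3$. For $x\in M$ let $\h_x$ be the Lie algebra of its stabilizer, and put $F_x=Z\cap\h_x^\perp$. A representation has finitely many orbit types, so the set
\[
\F=\{F_x\mid \mu(x)\in Z^3\}
\]
is finite.

\begin{definition}[Strata]
For $\theta\in Z^3$, let $L(\theta)$ be the intersection of the subspaces $F\in\F$ such that $\theta\in F^3$, with $L(\theta)=Z$ if there is none. The stratum of $\theta$ is the set of parameters with the same subspace $L=L(\theta)$, namely
\[
S_L=L^3\setminus\bigcup_{F\in\F,\ F\not\supset L}F^3 .
\]
\end{definition}

The strata form a finite partition of $Z^3$. Each is the complement in $L^3$ of subspaces of codimension at least three, so it is connected and simply connected.

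\begin{theorem}[Local triviality over every stratum]\label{th_main}
Let $S$ be a stratum, $B$ a convex open subset of $S$, and $\theta_0\in B$. There is a Lipschitz trivialization of $\mu$ over $B$ which is analytic on orbit types.
\end{theorem}

\begin{theorem}[Classification of the fibers]\label{th_class}
Let $\theta,\theta'\in Z^3$.
\begin{enumerate}
\item There is an equivariant continuous map $\mu\inv(\theta)\to\mu\inv(\theta')$ if and only if $\theta'$ lies in the closure of the stratum of $\theta$.
\item The two fibers are equivariantly homeomorphic if and only if $\theta$ and $\theta'$ lie in the same stratum. The homeomorphism can then be chosen bi-Lipschitz and analytic on orbit types.
\end{enumerate}
\end{theorem}

For a quiver with dimension vector $v$, the set $\F$ consists of the subspaces $\{\beta_1,\dots,\beta_r\}^\perp$, where $v=\beta_1+\dots+\beta_r$ is a decomposition into positive roots (Proposition \ref{prop_roots}). The theorem of Ballandras concerns a part of one stratum, on which our trivialization is a real analytic diffeomorphism. Even there the Lipschitz estimate adds information: the hyperk\"ahler metrics over one stratum are mutually bi-Lipschitz, so they have the same $L^2$-cohomology (Corollary \ref{cor_metric}).

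The proofs lift a segment of parameters along the directions $I_j\h x$. This is the usual approach to non-proper fibrations, see Rabier \cite{Ra}, but here the lift is defined by a linear equation whose rank jumps. The main point, Proposition \ref{prop_bound}, is that its minimal solution is nevertheless uniformly bounded. Since $\mu$ is quadratic, this bound gives a Lipschitz estimate for the flow, although the vector field is only known to be smooth on each orbit type.

\subsection{Smooth and global trivializations}

One would like the trivializations to be smooth, and to exist over a whole stratum. Both statements are false. A map defined on a subset of a vector space is called smooth if it extends smoothly to a neighborhood.

\begin{theorem}\label{th_smooth}
There are a quiver, a dimension vector and a point of a stratum $S$ near which $\mu\inv(S)\to S$ has no trivialization, equivariant or not, that is smooth with smooth inverse.
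\end{theorem}

\begin{theorem}\label{th_global}
\begin{enumerate}
\item Let $S\ne\{0\}$ be a stratum with non-empty fibers and let $\theta\in S$. There is no equivariant continuous map $\mu\inv(S)\to\mu\inv(\theta)$. In particular $\mu$ is not equivariantly trivial over $S$.
\item Consider a framed quiver without loops, and let $\lambda\in Z$ be its standard stability parameter. If $\m(\lambda,0,0)$ has positive dimension, the bundle $\mu\inv(S^2\otimes\lambda)/H\to S^2$ is not topologically trivial. Here $S^2$ is the unit sphere of $\R^3$.
\end{enumerate}
\end{theorem}

The second assertion contradicts Theorem 4.3.5 of the arXiv version of \cite{Bal}, already for $T^*\mathbb P^1$. The proof given there identifies the fibers of the twistor space with fibers of $\mu$. That identification requires a section of the Hopf fibration, so it does not exist globally. In real dimension four, closely related bundles were used by McDuff \cite{McD} and Smirnov \cite{Sm} to produce loops of diffeomorphisms.

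Two questions about the quotients alone are not settled here. We do not extend Theorem \ref{th_global}(2) to all quivers or all groups. We also do not determine when quotients over different strata are homeomorphic; this does happen, for instance for $U(1)$ acting on $\mathbb H$.

Section \ref{sec_transport} constructs the trivializations for both values of $k$. Section \ref{sec_hk} applies the construction to hyperk\"ahler quotients, and Section \ref{sec_obs} contains the obstructions.

\section{Transport between central fibers}\label{sec_transport}

\subsection{Notation and orthogonality relations}

Put $N=\mu\inv(Z^k)$. For a subspace $\s\subset\h$, let $M^\s$ be the subspace of $M$ killed by $\s$. For $\eta\in\h^k$ the operator $Q_\eta=\sum_jI_j\eta_j$ is symmetric, and
\begin{equation}\label{eq_Q}
\la\mu(x),\eta\ra=\tfrac12\la Q_\eta x,x\ra,\qquad \la d_x\mu(w),\eta\ra=\la Q_\eta x,w\ra .
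\end{equation}
Define a symmetric endomorphism $A_x$ of $\h$ by $\la A_xY,Y'\ra=\la Yx,Y'x\ra$. Its kernel is $\h_x$. We let it act componentwise on $\h^k$, and write $\la\eta x,\zeta x\ra$ for $\sum_j\la\eta_jx,\zeta_jx\ra$.

By equivariance, $\la I_jYx,Y'x\ra=\la\mu_j(x),[Y,Y']\ra$. As $Z$ is orthogonal to $[\h,\h]$, the quaternionic relations give
\begin{equation}\label{eq_orth}
\bigl|\la Q_\eta x,Q_\zeta x\ra-\la A_x\eta,\zeta\ra\bigr|\le C\dist(\mu(x),Z^k)\,|\eta|\,|\zeta| .
\end{equation}
In particular we have the following form of the orthogonality relations of \cite{HKLR}:
\begin{equation}\label{eq_lift}
d_x\mu(Q_\eta x)=A_x\eta\qquad\text{for }x\in N .
\end{equation}

Fix the Lie algebra $\tor$ of a maximal torus. It contains $Z$. Decompose $M=\bigoplus_{\alpha\in R}M_\alpha$, where $R\subset\tor$ is finite and $Y\in\tor$ acts on $M_\alpha$ by $\la\alpha,Y\ra I_1$. Then
\begin{equation}\label{eq_weights}
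\la Yx,Y'x\ra=\sum_{\alpha\in R}|x_\alpha|^2\la\alpha,Y\ra\la\alpha,Y'\ra\qquad(Y,Y'\in\tor).
\end{equation}

\subsection{Approximate solutions of the moment map equation}

\begin{lemma}\label{lem_open}
Let $q$ be a homogeneous quadratic map between Euclidean spaces, with $|q(w)|\le b|w|^2$. Suppose that $|(d_yq)^*\eta|\ge c|\eta|$ for all $\eta$, where $c>0$. Then $q(y)+e$ is in the image of $q$ whenever $4b|e|\le c^2$.
\end{lemma}
\begin{proof}
The map $d_yq$ has a right inverse $T$ of norm at most $1/c$. The map $w\mapsto T(e-q(w))$ preserves the closed ball of radius $2|e|/c$, so it has a fixed point $w$. Then $q(y+w)=q(y)+d_yq(w)+q(w)=q(y)+e$.
\end{proof}

\begin{proposition}\label{prop_approx}
Let $x_n\in M$, $\theta_n\in Z^k$ and a subspace $\s_0\subset\tor$ satisfy
\[
\mu(x_n)-\theta_n\to0,\qquad \dist(x_n,M^{\s_0})\to0 .
\]
Along a subsequence there are $z_n\in N\cap M^{\s_0}$ with $\mu(z_n)-\theta_n\to0$. If $\theta_n=\theta$ is constant, one can take $\mu(z_n)=\theta$.
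\end{proposition}
\begin{proof}
Call a subspace $\s\subset\tor$ \emph{admissible} if, along a subsequence, there are $y_n\in M^\s$ with $\mu(y_n)-\theta_n\to0$.

It is enough for this that the $y_n$ lie at distance tending to zero from $M^\s$. Indeed, write $y_n=y_n'+w_n$ with $y_n'\in M^\s$ and $w_n\perp M^\s$. The centralizer $\mathfrak c$ of $\s$ in $\h$ and the $I_j$ preserve this decomposition, and $\mu(y_n')\in\mathfrak c^k$ by equivariance. Thus the projection of $\mu(y_n)$ to $\mathfrak c^k$ is $\mu(y_n')+O(|w_n|^2)$. Since $\theta_n\in\mathfrak c^k$, we get $\mu(y_n')-\theta_n\to0$. In particular $\s_0$ is admissible.

Choose an admissible $\s\supset\s_0$ of maximal dimension, with its sequence $y_n\in M^\s$. Put $\mathfrak c'=\mathfrak c\cap\s^\perp$, so that $\mu$ maps $M^\s$ to $(\mathfrak c')^k$. We claim that there is $c>0$ such that $|Yy_n|\ge c|Y|$ for all $Y\in\mathfrak c'$ and all large $n$.

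Otherwise $Y_ny_n\to0$ along a subsequence, for unit vectors $Y_n\in\mathfrak c'$. The connected centralizer of $\s$ preserves $M^\s$ and $\mathfrak c'$ and fixes $\theta_n$. Acting by it, we may assume that $Y_n\in\tor\cap\s^\perp$, and then that $Y_n\to Y$. By \eqref{eq_weights}, $y_{n,\alpha}\to0$ whenever $\la\alpha,Y\ra\ne0$. So $\s+\R Y$ is admissible, which contradicts maximality.

By the claim and \eqref{eq_orth}, $|Q_\eta y_n|\ge\frac c2|\eta|$ for $\eta\in(\mathfrak c')^k$ and large $n$. By \eqref{eq_Q}, the map $\eta\mapsto Q_\eta y_n$ is the adjoint of the differential of $\mu:M^\s\to(\mathfrak c')^k$ at $y_n$.

Let $\theta_n'$ be the projection of $\theta_n$ to $(Z\cap\s^\perp)^k$. The projection of $\theta_n$ to $\s^k$ tends to zero, and the projection $Z\to\s$ has kernel $Z\cap\s^\perp$. Hence $\theta_n'-\theta_n\to0$. For large $n$, Lemma \ref{lem_open} gives $z_n\in M^\s$ with $\mu(z_n)=\theta_n'$. If $\theta_n$ is constant then so is $\theta_n'$, and the two are equal.
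\end{proof}

\subsection{A uniform bound}

Fix a non-zero subspace $L\subset Z$. From now on the constants $C$ depend only on $L$ and on the representation. Define
\[
\Sigma_L=\{\mu(x)\mid x\in N,\ \h_x\not\perp L\},\qquad \delta_L(\theta)=\dist(\theta,\Sigma_L).
\]
The set $\Sigma_L$ is a cone containing $0$.

\begin{lemma}
The set $\Sigma_L$ is closed.
\end{lemma}
\begin{proof}
Let $\mu(x_n)\to\theta$ with $x_n\in N$ and $\h_{x_n}\not\perp L$. Acting by $H$, we may assume that $\tor\cap\h_{x_n}\not\perp L$. These subspaces of $\tor$ are cut out by weights, so we may assume that they all equal some $\s_0$. Proposition \ref{prop_approx} gives $z\in M^{\s_0}$ with $\mu(z)=\theta$.
\end{proof}

The next lemma is classical in the theory of weighted least squares, see Ben-Tal and Teboulle \cite{BT}.

\begin{lemma}\label{lem_jacobi}
Let $m_\alpha\ge0$ for $\alpha\in R$, let $E$ be the span of the weights with $m_\alpha>0$, and let $A$ be the automorphism $Y\mapsto\sum m_\alpha\la\alpha,Y\ra\alpha$ of $E$. If $m_\beta>0$ then $|A\inv\beta|\le C/m_\beta$, where $C$ depends only on $R$.
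\end{lemma}
\begin{proof}
Let $J$ run over the bases of $E$ contained in $R$, and put $w_J=\det(J)^2\prod_{\alpha\in J}m_\alpha$. For $\beta\in J$, let $\beta_J^*\in E$ be the corresponding vector of the dual basis. For $Y\in E$, expand $\det(A+t\la Y,\cdot\ra\beta)=(1+t\la A\inv\beta,Y\ra)\det A$ by the Cauchy--Binet formula. This gives
\[
\det A=\sum_Jw_J,\qquad m_\beta A\inv\beta=\frac1{\det A}\sum_{J\ni\beta}w_J\,\beta_J^* .
\]
Only finitely many vectors $\beta_J^*$ can occur.
\end{proof}

If $x\in N$ and $\mu(x)\notin\Sigma_L$, then $L\subset\h_x^\perp$. For $a\in L$ we write $A_x\inv a$ for the unique solution of $A_x\eta=a$ in $\h_x^\perp$.

\begin{proposition}\label{prop_bound}
Let $x\in N$ with $\delta=\delta_L(\mu(x))>0$, let $a\in L$, and put $\eta=A_x\inv a$. Then
\[
|\eta|\le C\,\frac{|a|}{\delta},\qquad |\eta x|\le C\,\frac{|a|}{\sqrt\delta}.
\]
\end{proposition}
\begin{proof}
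We first show that there is $c>0$ such that, for all such $x$,
\begin{equation}\label{eq_span}
L\subset\operatorname{span}\{\alpha\in R\mid |x_\alpha|^2\ge c\,\delta\}.
\end{equation}
Suppose that \eqref{eq_span} fails for $c=1/n$ at a point $x_n$. After rescaling, $\delta_L(\mu(x_n))=1$. Along a subsequence, the set of weights on the right is a fixed set $R'$. The orthogonal $\s_0$ of $R'$ in $\tor$ is not orthogonal to $L$, and $\dist(x_n,M^{\s_0})\to0$. Proposition \ref{prop_approx} with $\theta_n=\mu(x_n)$ gives $z_n\in N\cap M^{\s_0}$ with $\mu(z_n)-\mu(x_n)\to0$. But $\mu(z_n)\in\Sigma_L$, a contradiction.

The statement to be proved is invariant under $H$, which fixes $a$. So we may assume that $\eta\in\tor$. Put $m_\alpha=|x_\alpha|^2$ and use the notation of Lemma \ref{lem_jacobi}. Since $\eta$ is orthogonal to $\tor\cap\h_x$, it lies in $E$. Projecting $A_x\eta=a$ to $\tor$ and using \eqref{eq_weights}, we get $A\eta=a$.

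By \eqref{eq_span}, $a=\sum a_\beta\beta$ for linearly independent weights $\beta$ with $m_\beta\ge c\delta$, and then $|a_\beta|\le C|a|$. Lemma \ref{lem_jacobi} gives the first inequality. The second follows from $|\eta x|^2=\la\eta,a\ra$.
\end{proof}

\subsection{Construction of the trivialization}

For $x\in\mu\inv(L^k\setminus\Sigma_L)$ and $a\in L^k$, put
\[
\xi_a(x)=Q_\eta x,\qquad\text{where }\eta=A_x\inv a .
\]
This vector field is equivariant, and $d_x\mu(\xi_a(x))=a$ by \eqref{eq_lift}. For a subalgebra $\kk\subset\h$, the set $M_\kk=\{x\mid\h_x=\kk\}$ is open in $M^\kk$.

\begin{lemma}\label{lem_type}
If $\kk\perp L$, then $N_\kk=M_\kk\cap\mu\inv(L^k)$ is a real analytic manifold and $\mu:N_\kk\to L^k$ is a submersion. The field $\xi_a$ is tangent to $N_\kk$ and is analytic in $(a,x)$.
\end{lemma}
\begin{proof}
Let $\mathfrak n$ be the set of elements of $\kk^\perp$ that commute with $\kk$. It contains $L$, and $\mu(M^\kk)\subset\mathfrak n^k$. For $x\in M_\kk$, the operator $A_x$ commutes with $\operatorname{ad}\kk$. It therefore restricts to an automorphism of $\mathfrak n$, which depends analytically on $x$. For $\eta\in\mathfrak n^k$ we have $Q_\eta x\in M^\kk$. By \eqref{eq_lift}, $\mu:M_\kk\to\mathfrak n^k$ is a submersion at the points of $N_\kk$. All assertions follow.
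\end{proof}

\begin{lemma}\label{lem_mono}
Let $x,y\in\mu\inv(L^k)$ with $\delta_L(\mu(x)),\delta_L(\mu(y))\ge\delta>0$. Let $a,a'\in L^k$ have norm at most $r$, and suppose that $|\mu(x)-\mu(y)|\le|a-a'|$. Then
\[
\bigl|\la\xi_a(x)-\xi_{a'}(y),x-y\ra\bigr|\le C\Bigl(1+\frac r\delta\Bigr)\Bigl(|x-y|^2+\frac{|a-a'|^2}\delta\Bigr).
\]
\end{lemma}
\begin{proof}
Put $b=\mu(x)-\mu(y)\in L^k$, $\eta=A_x\inv a$, $\eta'=A_y\inv a'$ and $\zeta=A_y\inv b$. By \eqref{eq_Q},
\[
\la Q_\eta x,x-y\ra=\tfrac12\la Q_\eta(x-y),x-y\ra+\la b,\eta\ra .
\]
Adding the same identity with $x$ and $y$ exchanged gives
\[
\la\xi_a(x)-\xi_{a'}(y),x-y\ra=\tfrac12\la Q_{\eta+\eta'}(x-y),x-y\ra+\la b,\eta-\eta'\ra .
\]
Now $\la b,\eta\ra=\la\zeta y,\eta y\ra$, $\la b,\eta'\ra=\la\zeta,a'\ra$ and $\la\zeta,a\ra=\la\zeta x,\eta x\ra$. Hence
\[
\la b,\eta-\eta'\ra=\la\zeta,a-a'\ra+\la\zeta y,\eta(y-x)\ra+\la\zeta(y-x),\eta x\ra .
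\]
By Proposition \ref{prop_bound}, the quantity to be estimated is at most
\[
C\Bigl(\frac r\delta|x-y|^2+\frac{|b|\,|a-a'|}\delta+\frac r\delta\,\frac{|b|}{\sqrt\delta}\,|x-y|\Bigr).
\]
It remains to use $|b|\le|a-a'|$.
\end{proof}

\begin{theorem}\label{th_transport}
Let $B\subset L^k\setminus\Sigma_L$ be convex and let $\theta_0\in B$. For $\theta\in B$, the flow of $\xi_{\theta-\theta_0}$ starting at $x\in\mu\inv(\theta_0)$ exists up to time $1$. Its endpoint $f(\theta,x)$ defines a Lipschitz trivialization over $B$. If $B$ is open in $L^k$, then $f$ is analytic on orbit types.
\end{theorem}
\begin{proof}
Suppose first that $B$ is compact. Let $r$ be its diameter and $\delta>0$ its distance to $\Sigma_L$. Consider integral curves $x(t)$ of $\xi_{\theta-\theta_0}$ and $y(t)$ of $\xi_{\theta'-\theta_0}$, both starting in $\mu\inv(\theta_0)$. They exist for small $t$ by Lemma \ref{lem_type}, and $\mu(x(t))-\mu(y(t))=t(\theta-\theta')$. Put
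\[
\rho(t)=|x(t)-y(t)|^2+|\theta-\theta'|^2/\delta .
\]
For $t\le1$, Lemma \ref{lem_mono} gives $|\rho'|\le C(1+r/\delta)\rho$. Therefore
\begin{equation}\label{eq_gronwall}
e^{-C(1+r/\delta)}\rho(0)\le\rho(t)\le e^{C(1+r/\delta)}\rho(0)
\end{equation}
as long as both curves exist. The two curves need not have the same orbit type.

Suppose that $x(t)\in N_\kk$ is defined on $[0,t^*)$ with $t^*\le1$. Its speed is at most $Cr/\sqrt\delta$, so it has a limit $x^*\in M^\kk$. If $h\in H$ fixes $x^*$, then $|hx(t)-x(t)|\to0$. Applying \eqref{eq_gronwall} to $x(t)$ and $hx(t)$ gives $hx(0)=x(0)$. Hence $\h_{x^*}=\kk$, so $x^*\in N_\kk$ and the curve extends.

Thus $f$ is defined and equivariant. The reverse flow exists for the same reason, so $f$ is bijective. The inequalities of Definition \ref{def_lip} follow from \eqref{eq_gronwall}.

In general, every compact subset of $B$ lies in a compact convex subset containing $\theta_0$. Moreover each segment $[\theta_0,\theta]$ has a compact convex neighborhood in $L^k\setminus\Sigma_L$. So $f$ is a Lipschitz trivialization over $B$.

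If $B$ is open, $f$ and its inverse are analytic on $N_\kk$, by the analytic dependence of flows on initial conditions and parameters. By equivariance they are analytic on $HN_\kk\cong H\times_{N_H(\kk)}N_\kk$, where $N_H(\kk)$ is the normalizer of $\kk$.
\end{proof}

\subsection{Trivialization of the real moment map}

\begin{proof}[Proof of Theorem \ref{th_real}]
Let $L$ be the span of $B$, which we may assume to be non-zero. Let $\theta\in B$ and $x\in\mu\inv(\theta)$. If $\exp(tI_1Y)x$ converges, then $x$ is a sum of eigenvectors of $I_1Y$ with eigenvalues $\le0$, so $\la\theta,Y\ra=\frac12\la I_1Yx,x\ra\le0$. Hence $x$ is $\theta$-semistable, and so it is $\theta'$-semistable for all $\theta'\in B$.

Applying the definition to $\pm Y$ for $Y\in\h_x$ gives $\h_x\perp L$. Thus $B\cap\Sigma_L=\emptyset$ and Theorem \ref{th_transport} applies. An integral curve solves $\dot x=I_1\eta(t)x$ for a continuous path $\eta$ in $\h$, so it stays in one $G$-orbit.
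\end{proof}

\section{Stratified trivialization of the hyperk\"ahler moment map}\label{sec_hk}

In the rest of the paper $k=3$.

\subsection{Local triviality and comparison of metrics}

\begin{proof}[Proof of Theorem \ref{th_main}]
Write $S=S_L$. There is nothing to prove if $L=0$. For $x\in N$ the definition of $\mu$ gives $\mu(x)\in F_x^3$. Hence
\begin{equation}\label{eq_sigma}
\Sigma_L\subset\bigcup_{F\in\F,\ F\not\supset L}F^3 .
\end{equation}
So $S_L\subset L^3\setminus\Sigma_L$, and Theorem \ref{th_transport} applies.
\end{proof}

\begin{corollary}\label{cor_metric}
Let $S$ be a stratum and let $\pi:\mu\inv(S)/H\to S$ be the induced map.
\begin{enumerate}
\item The sheaves $R^i\pi_*\Q$ and $R^i\pi_!\Q$ are constant.
\item For $\theta,\theta'\in S$ there is a homeomorphism $\phi:\m(\theta)\to\m(\theta')$ which is a diffeomorphism on each orbit type stratum. For some constant $\Lambda$, the hyperk\"ahler metrics $g$ and $g'$ of these strata satisfy $\Lambda^{-2}g\le\phi^*g'\le\Lambda^2g$. In particular their reduced $L^2$-cohomology groups are isomorphic.
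\end{enumerate}
\end{corollary}
\begin{proof}
The sheaves are locally constant and $S$ is simply connected. For the second assertion, join $\theta$ to $\theta'$ by finitely many segments in $S$. This gives an equivariant $\Lambda$-bi-Lipschitz map between the fibers, analytic on orbit types. There its differential and the inverse of its differential have norm at most $\Lambda$, and they preserve the tangent spaces to the orbits. The same bounds therefore hold for the quotient metrics.
\end{proof}

\begin{remark}
Dimakis and Rochon \cite{DR} proved the Vafa--Witten conjecture for a dense set of parameters, which they call properly generic: the reduced $L^2$-cohomology of a framed quiver variety is the image of $H^*_c$ in $H^*$. By Proposition \ref{prop_image} below, all parameters at which the action is free lie in the open stratum. Corollary \ref{cor_metric} carries their conclusion to every such parameter.
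\end{remark}

\subsection{Specialization and classification of the fibers}

\begin{lemma}\label{lem_spec}
If $\theta\in S_L$ and $\theta'\in L^3$, there is an equivariant continuous map $\mu\inv(\theta)\to\mu\inv(\theta')$.
\end{lemma}
\begin{proof}
We may assume that $L\ne0$. Put $\theta_s=\theta'+s(\theta-\theta')$. There are $c,\epsilon>0$ such that $\dist(\theta_s,F^3)\ge cs$ for $0<s\le\epsilon$ and all $F\in\F$ not containing $L$. So $\theta_s\in S_L$, and $\delta_L(\theta_s)\ge cs$ by \eqref{eq_sigma}.

The flow of $\xi_{\theta'-\theta}$ gives equivariant homeomorphisms $\mu\inv(\theta_\epsilon)\to\mu\inv(\theta_s)$. By Proposition \ref{prop_bound} its speed over $\theta_s$ is $O(s^{-1/2})$, uniformly on the fiber. So these maps converge uniformly as $s\to0$ to a map with values in $\mu\inv(\theta')$. Finally, the fibers over $\theta$ and $\theta_\epsilon$ are equivariantly homeomorphic by Theorem \ref{th_main}.
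\end{proof}

\begin{proposition}\label{prop_image}
Let $z\in N$ and $\theta\in F_z^3$. There is $x\in\mu\inv(\theta)$ with $\h_x\supset\h_z$. In particular $\mu(N)=\bigcup_{F\in\F}F^3$.
\end{proposition}
\begin{proof}
If $F_z=0$, take $x=0$. Otherwise apply Lemma \ref{lem_type} with $L=F_z$ and $\kk=\h_z$. The set $\mu(N_\kk)$ is non-empty and open in $L^3$, so it meets $S_L$. Now use Lemma \ref{lem_spec} and the fact that equivariant maps can only enlarge stabilizers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_class}]
The closure of the stratum of $\theta$ is $L(\theta)^3$, so one direction of (1) is Lemma \ref{lem_spec}. Conversely, let $\phi:\mu\inv(\theta)\to\mu\inv(\theta')$ be equivariant, and let $F_z\in\F$ with $\theta\in F_z^3$. Take $x$ as in Proposition \ref{prop_image}. Then $\h_{\phi(x)}\supset\h_z$, so $\theta'\in F_{\phi(x)}^3\subset F_z^3$. Hence $\theta'\in L(\theta)^3$.

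If there are equivariant maps in both directions, $\theta$ and $\theta'$ lie in the same subspaces $F^3$, hence in the same stratum. The rest of (2) follows from Theorem \ref{th_main} and the connectedness of the strata.
\end{proof}

\begin{remark}
The restriction to central values is necessary, even far from the critical values. Let $SU(2)$ act on $\mathbb H\otimes\mathfrak{su}(2)$, and view $x$ as a linear map $\R^3\to\R^4$. Up to a constant, $\mu(x)$ is the $3\times3$ matrix obtained by composing $\Lambda^2x$ with the projection $\Lambda^2\R^4\to\Lambda^+$. It is invertible if $x$ is injective, and has rank at most one otherwise. Composing $x$ with $GL_3(\R)$ shows that $\mu$ is a submersion at injective $x$, and that its image contains all matrices whose determinant has a certain sign. So matrices of rank two lie in the closure of the image but not in the image, and $\mu$ is not locally trivial near them.
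\end{remark}

\subsection{The strata for quiver varieties}

Let $M$ be the space of representations of the double of a quiver, with a dimension vector $v$ whose entries are positive, and let $H=\prod_jU(v_j)$. Loops are allowed. The space $Z$ is identified with the space of real functions on the vertices. Framed quivers are included, by adding a vertex of dimension one \cite[Section 1]{CB}.

\begin{proposition}\label{prop_roots}
The set $\F$ consists of the subspaces $\{\beta_1,\dots,\beta_r\}^\perp$, where $v=\beta_1+\dots+\beta_r$ and the $\beta_l$ are positive roots.
\end{proposition}
\begin{proof}
By \cite[Theorem 3.3]{CB} and Kac's theorem, the fiber of $\mu_\C=\mu_2+i\mu_3$ over $\lambda\in Z$ is non-empty if and only if $v$ is a sum of positive roots orthogonal to $\lambda$. A point of minimal norm in this fiber satisfies $\mu_1=0$. So the same criterion describes when $\mu\inv(0,\lambda,0)$ is non-empty.

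Write $x\in N$ as an orthogonal direct sum of representations $x_l$ that have no further orthogonal decomposition. The algebra $\h_x$ is spanned by $i$ times the projections onto orthogonal summands of $x$, so $F_x=\{\dim x_l\}^\perp$. Call $\lambda\in F$ generic if every dimension vector $w\le v$ orthogonal to $\lambda$ is orthogonal to $F$.

Let $F=\{\beta_1,\dots,\beta_r\}^\perp$ and let $\lambda\in F$ be generic. Let $x$ be a direct sum of solutions of $\mu=(0,\lambda,0)$ of dimensions $\beta_1,\dots,\beta_r$. Then $\lambda\in F_x\subset F$, and so $F_x=F$.

Conversely, let $F=F_x$ and let $\lambda\in F$ be generic. By Proposition \ref{prop_image} applied to $x_l$, the equation $\mu=(0,\lambda,0)$ has a solution of dimension $\dim x_l$. So each $\dim x_l$ is a sum of positive roots orthogonal to $\lambda$, hence to $F$. The orthogonal of all these roots is $F$.
\end{proof}

For example, let $v$ be a root, possibly divisible. The family of quiver varieties is then locally trivial over the set of $\theta\in(v^\perp)^3$ such that every decomposition of $v$ into positive roots orthogonal to $\theta$ consists of rational multiples of $v$.

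\section{Obstructions to smooth and to global trivializations}\label{sec_obs}

\subsection{A stratum with no smooth trivialization}

We prove Theorem \ref{th_smooth}. The quiver has two vertices of dimension $2$ joined by eight edges, and each of them is joined to two further vertices of dimension $1$. After conjugating some of its factors, $H=(U(2)\times U(1)^2)^2$ acts on the space of undoubled representations by tensor products. Then $M$ is the tensor product of this space with $\C^2$, and the $I_l$ act on $\C^2$ through the Pauli matrices $\sigma_l$.

A point of $M$ consists of vectors $y_{ca},y'_{cb}\in\C^2$ and a matrix $w\in\Mat_8(\C)$. Here $a,b\in\{1,2\}$ are the indices of the two groups $U(2)$, and $c\in\{1,2\}$ indexes the factors of $U(1)^2$. The columns of $w$ correspond to the eight edges. The matrix $X=ww^*$ consists of $2\times2$ blocks $X_{ab,a'b'}$. Define vectors of $\C^3$ by
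\begin{gather*}
\nu(s,s')=(s'^*\sigma_ls)_l,\qquad \nu(s)=\nu(s,s),\qquad p_{ab,a'b'}=(\tr\sigma_lX_{ab,a'b'})_l,\\
m_{aa'}=\sum_bp_{ab,a'b},\qquad m'_{bb'}=\sum_ap_{ab,ab'} .
\end{gather*}
Let $e_1,e_2,e_3$ be the standard basis. For $r,r'>0$, the equations
\begin{equation}\label{eq_ex}
\sum_a\nu(y_{ca})=re_3,\qquad\sum_c\nu(y_{ca},y_{ca'})+m_{aa'}=r\delta_{aa'}e_3,
\end{equation}
together with the same equations for $y'$, $m'$ and $r'$, define a central fiber. For all but finitely many ratios $r/r'$, these parameters lie in one stratum. We fix such a pair $(r,r')$ and vary $r$.

\medskip\noindent\emph{Step 1: local equations.}
Consider the solution $y_{ca}=\delta_{ca}(\sqrt r,0)$, $y'_{cb}=\delta_{cb}(\sqrt{r'},0)$, $w=0$. Its stabilizer $K\cong U(1)^4$ acts on the four blocks of rows of $w$ by distinct characters. By polar decomposition, a smooth retraction along the orbits of $U(2)\times U(2)$ takes nearby points to the $K$-stable slice on which the first coordinates of $(y_{ca})$ and of $(y'_{cb})$ form positive Hermitian matrices.

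On this slice write $y_{12}=s$ and $y_{21}=s'$, so that $s'_1=\bar s_1$. By the implicit function theorem, the first equations of \eqref{eq_ex} and the equation with $(a,a')=(1,2)$ determine $y$ as a smooth function of $r$ and $m_{12}$. Up to terms of order three,
\[
-m_{12}=\sqrt r\,\bigl(\bar s_2+s_2',\ i(\bar s_2-s_2'),\ 2\bar s_1\bigr).
\]
The remaining equations are $m_{11}=-m_{22}=\nu(s)-\nu(s')$. Since $m_{21}=\overline{m_{12}}$, a direct computation gives
\[
\nu(s)-\nu(s')=\frac{m_{12}\times m_{21}}{2ir}+O(|m_{12}|^3).
\]
The same holds for $y'$, and $m_{11}+m_{22}=m'_{11}+m'_{22}$. So in the slice the fiber is $\{w\mid\Psi_r(ww^*)=0\}$, where $\Psi_r=\ell-q+O(|X|^3)$ is smooth and $K$-invariant, and
\[
\ell=(m_{11}+m_{22},\ m_{11},\ m'_{11}),\qquad q=\Bigl(0,\ \frac{m_{12}\times m_{21}}{2ir},\ \frac{m'_{12}\times m'_{21}}{2ir'}\Bigr).
\]
On Hermitian matrices $\ell$ is onto $(\R^3)^3$. Its kernel is given by
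\[
p_{11,11}=-p_{21,21}=p_{22,22}=-p_{12,12} .
\]

\medskip\noindent\emph{Step 2: the equation imposed by a smooth trivialization.}
Suppose that a smooth trivialization exists, and normalize it to be the identity on the given fiber. Compose it with the retraction and differentiate in $r$. We obtain a smooth vector field $\xi(w)$ near $0$ such that
\begin{equation}\label{eq_field}
d_X\Psi_r(\xi w^*+w\xi^*)+\partial_r\Psi_r(X)=0\qquad\text{whenever }\Psi_r(X)=0 .
\end{equation}
By averaging, we may assume that $\xi$ is equivariant under $K$ and under the group $U(8)$ acting on the columns. The first fundamental theorem of invariant theory gives $\xi(w)=(B_0+B_1(X))w+O(|w|^5)$, where $B_0$ is block diagonal and $B_1$ is linear. Put
\[
V_1(X)=B_0X+XB_0^*,\qquad V_2(X)=B_1(X)X+XB_1(X)^* .
\]

Let $X\in\ker\ell$ be positive definite. There is a curve $\epsilon X+\epsilon^2X'+O(\epsilon^3)$ in $\{\Psi_r=0\}$, and $\ell(X')=q(X)$. For small $\epsilon>0$ its points have the form $ww^*$. The terms of order $\epsilon$ and $\epsilon^2$ in \eqref{eq_field} give
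\[
\ell(V_1X)=0,\qquad \ell(V_1X')+\ell(V_2(X))=d_Xq(V_1X)+\partial_rq(X).
\]
The positive definite elements form a non-empty open subset of $\ker\ell$, so $V_1$ preserves $\ker\ell$. Testing this on the identity matrix of each block shows that the blocks of $B_0$ have the form $\rho_{ab}+i\phi_{ab}+\beta_{ab}$, with $\rho_{ab},\phi_{ab}\in\R$ and $\beta_{ab}\in\mathfrak{su}(2)$. The description of $\ker\ell$ then forces $\rho_{ab}=\rho$ and $\beta_{ab}=\beta$ to be independent of $a$ and $b$.

Both $\ell$ and $q$ are equivariant under rotations, so $\beta$ cancels from the second equation. We are left with
\begin{equation}\label{eq_second}
\ell(V_2(X))=2\rho\,q(X)+d_Xq(i[\phi,X])+\partial_rq(X).
\end{equation}
This polynomial identity extends to all complex matrices $X$ with $\ell(X)=0$. For these, $V_2(X)$ still has the form $BX+XB'$.

\medskip\noindent\emph{Step 3: the contradiction.}
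Let $X$ have the two non-zero blocks
\[
X_{11,21}=\tfrac12(1+\sigma_3),\qquad X_{22,12}=\tfrac12(1+\sigma_2),
\]
and let $D$ be block diagonal with blocks $D_{ab}=(-1)^{a+1}\sigma_1+i\sigma_{b+1}$. Then $\ell(X)=0$ and $DX=XD=0$. The linear form
\[
\tr(D\,\cdot)=e_1\cdot(m_{11}-m_{22})+ie_2\cdot m'_{11}+ie_3\cdot m'_{22}
\]
can be written as $\varphi\circ\ell$, and it vanishes on $V_2(X)$.

For this $X$ we have $m_{12}=e_3$, $m_{21}=e_2$ and $m'_{12}=m'_{21}=0$. Hence $\varphi(q(X))\ne0$ and $\partial_rq(X)=-q(X)/r$, while $d_Xq(i[\phi,X])$ is a purely imaginary multiple of $q(X)$. Applying $\varphi$ to \eqref{eq_second} gives $2\rho=1/r$.

Now exchange the roles of $a$ and $b$. The third component of $q$ does not depend on $r$, so the same argument gives $2\rho=0$. This contradiction proves Theorem \ref{th_smooth}.\qed

\subsection{Equivariant trivializations over a whole stratum}\label{sub_global}

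The unit quaternions $S^3$ act on $M$, commute with $H$, and rotate the three components of $\mu$. For $0\ne\lambda\in Z$, the stabilizer of $(\lambda,0,0)$ is the circle $U(1)=\{e^{tI_1}\}$. For a variety $V$ with an action of $\C^*$, put
\[
\widetilde V=S^3\times_{U(1)}V=(\C^2\setminus0)\times_{\C^*}V ,
\]
which is a bundle over $S^2=\mathbb P^1$. With $\m=\m(\lambda,0,0)$ we have
\[
\mu\inv(S^2\otimes\lambda)/H=\widetilde\m .
\]

Suppose that $H$ is connected and that $\lambda$ is rational. By the Kempf--Ness theorem \cite{Ki}, $\m=\operatorname{Proj}\bigoplus_jA_j$. Here $A_j$ is the space of semi-invariants of weight $\chi^j$ on $\mu_\C\inv(0)$, for a non-trivial character $\chi$ proportional to $\lambda$. The scaling action of $\C^*$ contracts $\operatorname{Spec}A_0$ to its vertex. The fiber $\LL\subset\m$ over the vertex is the \emph{core}. It is projective, and non-empty if $\m$ is. By properness and contraction, $H^*(\m)=H^*(\LL)$.

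\begin{proof}[Proof of Theorem \ref{th_global}(1)]
Write $S=S_L$. The subspace $F_x$ is spanned by the differentials of the characters of $H$ that vanish on $\h_x$, so $L$ is rational. Choose a rational $\lambda\ne0$ with $(\lambda,0,0)\in S$. Then $S^2\otimes\lambda\subset S$, and by Theorem \ref{th_class} we may take $\theta=(\lambda,0,0)$. It is enough to exclude an equivariant map $\mu\inv(S^2\otimes\lambda)\to\mu\inv(\theta)$. For this we may replace $H$ by its identity component.

Replace $\chi$ by a power so that $A_1$ generates $\bigoplus A_j$ over $A_0$. Then $\chi$ defines line bundles $\mathcal L$ on $\m$ and $\widetilde{\mathcal L}$ on $\widetilde\m$. An equivariant map as above would make $\widetilde{\mathcal L}$ a pullback of $\mathcal L$. If $d=\dim\LL$, then $H^{2d+2}(\m)=0$, and we would have $c_1(\widetilde{\mathcal L})^{d+1}=0$.

Choose homogeneous generators $f_i$ of the $A_0$-module $A_1$. Their degrees $d_i$ are positive, because $\chi$ is non-trivial. They embed $\LL$ in a projective space. Hence $\widetilde\LL$ is a closed subvariety, of dimension $d+1$, of the projective bundle of $\bigoplus\mathcal O(d_i)$ over $\mathbb P^1$. The products $f_i(x)g(z)$, where $g$ is a binary form of degree $d_i$, are sections of $\widetilde{\mathcal L}$. They embed this projective bundle as a rational normal scroll. So $\widetilde{\mathcal L}$ is ample on $\widetilde\LL$ and $c_1(\widetilde{\mathcal L})^{d+1}\ne0$, a contradiction.
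\end{proof}

\subsection{The family of quiver varieties over a sphere}

We prove Theorem \ref{th_global}(2). Cohomology has rational coefficients. Let $V=\bigoplus V_j$ have dimension vector $v$, and fix the framing $W=\bigoplus W_j$. The variety $\m=\m_v$ is the quotient by $G$ of the set of stable solutions of $\mu_\C=0$. Stability means that no non-zero graded subspace of $V$ invariant under the arrows is killed by the maps to $W$.

We use the following facts from \cite[Sections 3--5]{Na94}. The variety $\m$ is smooth of dimension $2n=\dim_\C M-2\dim_\C G$. Its core has pure dimension $n$, so $H^{2n+2}(\m)=0$. At points of the core, the maps $W\to V$ vanish and the arrows act nilpotently. Finally, let $t$ be the line of weight one for $\C^*$, and regard $V_j$, $M$ and $\mathfrak g=\operatorname{Lie}G$ as tautological bundles. The tangent complex gives, in equivariant K-theory,
\begin{equation}\label{eq_tangent}
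T\m=tM-(1+t^2)\mathfrak g .
\end{equation}
We assume that $n>0$ and argue by induction on $\sum v_j$.

\medskip\noindent\emph{Step 1: a Grassmann bundle.}
This construction is due to Nakajima \cite[Section 4]{Na98}. For a vertex $j$, let $U$ be the sum of $W_j$ and of the spaces $V_l$ at the other ends of the edges at $j$. The maps out of and into $V_j$ form a complex
\[
V_j\xrightarrow{\ \sigma\ }tU\xrightarrow{\ \tau\ }t^2V_j .
\]
Stability makes $\sigma$ injective. The equations at the other vertices involve these two maps only through $\sigma\tau$. Replacing $V_j$ by $\im\tau$ gives another stable solution.

At a point of the core, $\tau$ fails to be surjective for some vertex $j$, which we fix. Let $m\ge1$ be maximal such that $\m'=\m_{v'}$ is non-empty, where $v'$ is obtained by subtracting $m$ from $v_j$. By maximality, $\tau'$ is surjective at every point of $\m'$. So $\mathcal Q=\ker\tau'/\im\sigma'$ is a vector bundle of rank $s=\dim U-2(v_j-m)$. At every point of $\m$ we have
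\begin{equation}\label{eq_rank}
v_j-m\le\operatorname{rank}\tau\le\dim U-v_j ,
\end{equation}
so $s\ge m$. Put $e=m(s-m)$. The dimension formula gives $n=n'+e$, where $2n'=\dim\m'$.

Let $\rho:Gr(m,\mathcal Q)\to\m'$ be the Grassmann bundle, with tautological sub-bundle $\mathcal S$ and quotient $\mathcal R$. Let $V_j\subset\ker\tau'$ be the preimage of $\mathcal S$, let $\sigma$ be the inclusion, and put $\tau=\sigma'\tau'$. This is a stable solution of dimension $v$. We obtain an equivariant morphism $\iota:Gr(m,\mathcal Q)\to\m$.

If $e=0$, then equality holds throughout \eqref{eq_rank}. In this case $\iota$ is an equivariant isomorphism $\m'\to\m$, and we conclude by induction. So assume that $e>0$. Substituting $V_j=V_j'+\mathcal S$ and $tU=(1+t^2)V_j'+\mathcal S+\mathcal R$ in \eqref{eq_tangent} gives
\begin{equation}\label{eq_split}
\iota^*T\m=\rho^*T\m'+T_\rho+t^2T_\rho^*,\qquad T_\rho=\mathcal S^*\mathcal R .
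\end{equation}

Let $C_0$ be a component of the core of $\m'$, and let $C=\rho\inv(C_0)$. Put $D=-s\,c_1(V_j)$ and $D_0=\sum_{l\ne j}c_1(V_l)$ in $H^2(\m)$. On the fibers of $\rho$, the class $D$ restricts to $c_1(T_\rho)$. The class $\iota^*D_0$ is the pullback of the analogous class $D_0'$ on $\m'$.

We check that $\int_{C_0}D_0'^{\,n'}\ne0$. Since $\tau'$ is onto, an invariant subspace that contains the image of $W$ and all $V_l'$ with $l\ne j$ is the whole of $V'$. By King's criterion \cite{Ki}, the points of $\m'$ therefore remain stable when the $j$-th entry of the stability parameter is set to zero. So $\m'$ is open in the corresponding GIT quotient, and $D_0'$ is ample on $C_0$ up to sign.

\medskip\noindent\emph{Step 2: characteristic numbers.}
Apply the construction $V\mapsto\widetilde V$ of \ref{sub_global}. We get a Grassmann bundle $\rho:\widetilde C\to\widetilde C_0$, where $\dim\widetilde C_0=n'+1$, and a map $\widetilde C\to\widetilde\m$. The class $u=c_1(t)$ generates $H^2(S^2)$, and $u^2=0$. Put $c=c_1(T_\rho)$. Since $TS^2$ is stably trivial, $p_1(\widetilde\m)$ is twice the class $\ch_2$ of the vertical tangent bundle. By \eqref{eq_split},
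\begin{equation}\label{eq_p1}
\tfrac12\,p_1(\widetilde\m)|_{\widetilde C}\equiv2\ch_2(T_\rho)-2uc\pmod{\rho^*H^4(\widetilde C_0)} .
\end{equation}
The group $H^2(BPGL_s)$ vanishes rationally, so
\begin{equation}\label{eq_push}
\rho_*(c^{e+1})=0,\qquad\rho_*\bigl(c^{e-1}\ch_2(T_\rho)\bigr)=0 .
\end{equation}
On the other hand $\gamma=\rho_*(c^e)$ is positive, because a Grassmannian is Fano.

Suppose that the bundle $\widetilde\m$ is topologically trivial. Let $\psi:\widetilde\m\to\m$ be the projection of a trivialization that is the identity on the fiber $\m$. Rational Pontryagin classes are topological invariants \cite{No}, so $p_1(\widetilde\m)=\psi^*p_1(\m)$. By the Leray--Hirsch theorem, on $\widetilde C$ we have
\[
\psi^*D=c+\rho^*y,\qquad\psi^*D_0=\rho^*y_0
\]
for some $y,y_0\in H^2(\widetilde C_0)$. The class $y_0$ restricts to $D_0'$ on $C_0$.

Since $H^{2n+2}(\m)=0$, the classes $D^{e+1}D_0^{n'}$ and $D^{e-1}D_0^{n'}p_1(\m)$ vanish. Pull back the first and integrate it over $\widetilde C$. By \eqref{eq_push} this gives
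\[
(e+1)\,\gamma\int_{\widetilde C_0}y\,y_0^{n'}=0 .
\]
Now do the same with the second class, using \eqref{eq_p1}. The terms containing $y$ vanish by the last equation. The terms containing a class of degree four from $\widetilde C_0$ vanish for reasons of dimension. The term $c^{e-1}\ch_2(T_\rho)\,y_0^{n'}$ vanishes by \eqref{eq_push}. What remains is
\[
0=-4\gamma\int_{\widetilde C_0}u\,y_0^{n'}=\pm4\gamma\int_{C_0}D_0'^{\,n'}\ne0 .
\]
This contradiction proves the theorem.\qed

\begin{remark}
For $\m=T^*\mathbb P^1$ the obstruction is easy to see. The space $\widetilde\m$ is the total space of $\mathcal O(-2,\pm2)$ over $\mathbb P^1\times\mathbb P^1$, and its first Pontryagin class has degree $\mp8$ on the zero section. The manifold $T^*S^2\times S^2$, in contrast, is stably parallelizable.
\end{remark}

\end{document}
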